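\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float}

\title{A short proof of arithmetical completeness\\ for the logics $\mathbf{NA}_{m,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\N}{\mathbf{N}}
\newcommand{\NA}{\mathbf{NA}}

\begin{document}

\maketitle

\begin{abstract}
The logic $\NA_{m,n}$ extends the pure logic of necessitation by the scheme $\Box^n A \to \Box^m A$.
Kogure determined when it is the provability logic of a $\Sigma_1$ provability predicate.
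We give a short proof of the whole theorem, including its uniform version.
One Rosser-style fixed point replaces the four Solovay-style constructions of the original proof.
We use no relational semantics, no finite frame property and no decision procedure for $\NA_{m,n}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a consistent, primitive recursively axiomatized theory $T$ extending Peano Arithmetic $\PA$.
When $\Box$ is read as a provability predicate $P(x)$ of $T$, the modal principles that $T$ verifies form the provability logic $\PL(P)$.
For the usual predicate and $\Sigma_1$-sound $T$, this logic is $\mathbf{GL}$, by Solovay's theorem \cite{Sol}.
Other predicates give other logics, and Kurahashi \cite[Problem 2.2]{Kur} asked which logics arise.
He showed that the pure logic of necessitation $\N$ of Fitting, Marek, and Truszczy\'nski \cite{FMT} does, as does its extension $\mathbf{N4}$ by $\Box A \to \Box\Box A$.

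Kurahashi and Sato \cite{KS} introduced the logics $\NA_{m,n} = \N + (\Box^n A \to \Box^m A)$, and Kogure \cite{Kog} answered the question for $\Sigma_1$ predicates and this whole family.
Table~\ref{tab} shows the answer.

\begin{table}[H]
\centering
\caption{Whether $\NA_{m,n} = \PL(P)$ for some $\Sigma_1$ provability predicate $P$}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
 & $\Sigma_1$-sound $T$ & other $T$ \\ \hline
$m \geq 1$, $n \geq 1$ & yes & yes \\ \hline
$m \geq 1$, $n = 0$ & no & yes \\ \hline
$m = 0$, $n \geq 1$ & no & no \\ \hline
\end{tabular}
\end{table}

The work lies in the positive entries.
Kogure starts from the finite frame property and the decidability of $\NA_{m,n}$, both proved in \cite{KS}.
Two Solovay-style functions then embed an enumeration of finite countermodels into arithmetic, and four predicates are constructed and verified, according to the order of $m$ and $n$, whether $n=0$, and the soundness of $T$.
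We know of no other proof of the theorem.
Later work on neighbouring logics, including the recent paper \cite{KK2}, also embeds countermodels by Solovay-style constructions; see \cite{KK1} for an overview.

In this paper we obtain all the positive entries from a single fixed point $P(x)$, which comes with an arithmetical interpretation $f$.
The predicate follows a list of the theorems of $T$.
Suppose the list reaches a sentence $f(A)$ such that $A$ does not follow by propositional logic from the first few modal axioms and the formulas $\Box B$ with $f(B)$ already listed.
Then $P$ abandons the list and copies a truth assignment that satisfies these premises and falsifies $A$.
Since $T$ is consistent, this never really happens.
So every provable $f(A)$ does follow from such premises, which yields a modal derivation of $A$.
It may happen in a nonstandard model, but only so late that the assignment satisfies every standard axiom, which yields soundness.

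Several ingredients come from earlier work.
Waiting for a proof and then making its conclusion false is Rosser's device, in the form that Mostowski \cite{Mos} and Kripke \cite{Kri} used to obtain independent formulas.
Enumerations of theorems that change behaviour at some stage go back to Guaspari and Solovay \cite{GS} and are used throughout \cite{Kur,Kog}.
From \cite{Kog} we take the ideas behind Lemma~\ref{lem:Q}, and the idea of accepting, after the change, every formula that is not expressly rejected.
Becker and Sierra Miranda \cite{BS} avoid modal semantics for $\mathbf{GL}$ and $\mathbf{ER}$ by applying Solovay's construction to failed proof searches, which need to respect only some of the axioms.
Sato \cite{Sat} reduces $\NA_{m,n}$ to classical logic through cut elimination in order to prove interpolation.
Our proof depends on no theorem of these papers.

Section~\ref{sec:pre} fixes notation.
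Section~\ref{sec:main} states the theorem and proves its negative part, and Section~\ref{sec:proof} proves the positive part.
Section~\ref{sec:disc} contains concluding remarks.

\section{Preliminaries and Background}\label{sec:pre}

We use a standard G\"odel numbering of the language of arithmetic, with both quantifiers and $\neg, \wedge, \vee, \to$ primitive, and we often identify an expression with its number.
We write $\num{a}$ for the numeral of $a$, $\gn{\varphi}$ for the numeral of the number of $\varphi$, and $\equiv$ for syntactic identity.
Primitive recursive functions and relations are represented in $\PA$ by their natural definitions.
On standard arguments they therefore have the same values in every model of $\PA$ as in the standard model $\mathbb{N}$.
The theory $T$ is \emph{$\Sigma_1$-ill} if it proves a false $\Sigma_1$ sentence, and \emph{$\Sigma_1$-sound} otherwise.

We need two textbook facts (see \cite{HP,Lin}).
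Let $\Sigma_1(x)$ express the primitive recursive property of being a $\Sigma_1$ sentence.

\begin{fact}\label{fact:truth}
There is a $\Sigma_1$ formula $\True(x)$ such that $\PA \vdash \True(\gn{\sigma}) \leftrightarrow \sigma$ for every $\Sigma_1$ sentence $\sigma$.
\end{fact}

\begin{fact}[Fixed-point lemma]\label{fact:fix}
\leavevmode
\begin{enumerate}
\item For every formula $\theta(z)$ there is a sentence $\gamma$ with $\PA \vdash \gamma \leftrightarrow \theta(\gn{\gamma})$.
\item For every primitive recursive relation $R(x,s,z)$ there is a formula $P(x) \equiv \exists y\, \delta(x,y)$, with $\delta$ bounded and $x$ occurring free, such that
$\PA \vdash \forall x \bigl(P(x) \leftrightarrow \exists s\, R(x,s,\gn{P})\bigr)$.
\end{enumerate}
\end{fact}

\subsection{Provability predicates}

A formula $P(x)$ is a \emph{provability predicate} of $T$ if the conditions $T \vdash \varphi$ and $\PA \vdash P(\gn{\varphi})$ are equivalent for all formulas $\varphi$.
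When $P$ is $\Sigma_1$, the second condition amounts to $\mathbb{N} \models P(\gn{\varphi})$.
Every provability predicate satisfies
\[
\mathbf{D1}: \quad T \vdash \varphi \ \Longrightarrow\ T \vdash P(\gn{\varphi}).
\]
The usual $\Sigma_1$ provability predicate is denoted by $\Prov_T(x)$.
We put $P^0(\gn{\varphi}) :\equiv \varphi$ and $P^{k+1}(\gn{\varphi}) :\equiv P(\gn{P^k(\gn{\varphi})})$.

\subsection{Provability logics}

The set $\MF$ of modal formulas is generated from $p_0, p_1, \ldots$ and $\bot$ by $\neg, \wedge, \vee, \to$ and $\Box$.
An \emph{arithmetical interpretation based on $P$} is a map $f$ from $\MF$ to arithmetical sentences that commutes with the connectives and satisfies $f(\bot) \equiv (0=1)$ and $f(\Box A) \equiv P(\gn{f(A)})$.
It is determined by the sentences $f(p_i)$.
The logic $\PL(P)$ consists of those $A$ for which $T \vdash f(A)$ holds for all such $f$.

\subsection{The logic $\NA_{m,n}$}

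We call the variables $p_i$ and the formulas $\Box B$ \emph{atoms}.
A \emph{truth assignment} is any map $v$ from atoms to $\{0,1\}$, extended to $\MF$ by the truth tables.
A \emph{tautology} is a formula with value $1$ under every truth assignment.
The axioms of $\NA_{m,n}$ are the tautologies and all formulas $\Box^n B \to \Box^m B$.
Its rules are modus ponens and necessitation, which infers $\Box B$ from $B$.
Thus $\NA_{1,1} = \N$ and $\NA_{2,1} = \mathbf{N4}$.

\section{Main results}\label{sec:main}

The theorem to be proved is the following. We do not need to assume $m \neq n$.

\begin{thm}[Kogure {\cite[Theorem 3.1]{Kog}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $m,n \geq 1$, then $\NA_{m,n} = \PL(P)$ for some $\Sigma_1$ provability predicate $P$ of $T$.
\item If $T$ is $\Sigma_1$-ill and $m \geq 1$, then $\NA_{m,0} = \PL(P)$ for some $\Sigma_1$ provability predicate $P$ of $T$.
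\item If $n \geq 1$, then $\NA_{0,n} \nsubseteq \PL(P)$ for every provability predicate $P$ of $T$.
\item If $T$ is $\Sigma_1$-sound and $m \geq 1$, then $\NA_{m,0} \nsubseteq \PL(P)$ for every $\Sigma_1$ provability predicate $P$ of $T$.
\end{enumerate}
\end{thm}

Clauses 1 and 2 follow at once from the uniform version below, which combines Theorems 3.2 and 3.3 of \cite{Kog}.

\begin{thm}\label{thm:unif}
Let $m \geq 1$, and suppose that $n \geq 1$ or $T$ is $\Sigma_1$-ill.
There are a $\Sigma_1$ provability predicate $P$ of $T$ and an arithmetical interpretation $f$ based on $P$ such that
\begin{enumerate}
\item $\NA_{m,n} \subseteq \PL(P)$, and
\item for all $A \in \MF$, $T \vdash f(A)$ if and only if $\NA_{m,n} \vdash A$.
\end{enumerate}
\end{thm}

We first settle clauses 3 and 4.
As in \cite{Kog}, the argument is a variant of Montague's \cite{Mon}; here one sentence serves for both.

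\begin{prop}\label{prop:neg}
Let $P$ be a provability predicate of $T$ and let $k \geq 1$.
\begin{enumerate}
\item $\Box^k p_0 \to p_0 \notin \PL(P)$.
\item If $T \vdash P(\gn{\varphi})$ implies $T \vdash \varphi$ for all $\varphi$, then $p_0 \to \Box^k p_0 \notin \PL(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\varphi \mapsto P^{k-1}(\gn{\varphi})$ is primitive recursive, so Fact~\ref{fact:fix} gives a sentence $\gamma$ with $\PA \vdash \gamma \leftrightarrow \neg P^k(\gn{\gamma})$.
We have $T \nvdash \gamma$, since otherwise $\mathbf{D1}$ would give $T \vdash P^k(\gn{\gamma})$ and $T$ would be inconsistent.
Interpret $p_0$ by $\gamma$.

1. If $T \vdash P^k(\gn{\gamma}) \to \gamma$, then $T \vdash \neg\gamma \to \gamma$, so $T \vdash \gamma$, a contradiction.

2. If $T \vdash \gamma \to P^k(\gn{\gamma})$, then $T \vdash P^k(\gn{\gamma})$, because $\neg\gamma$ also implies this sentence.
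Using the hypothesis $k$ times gives $T \vdash \gamma$, a contradiction.
\end{proof}

The first part gives clause 3 of Theorem~\ref{thm:main}.
If $T$ is $\Sigma_1$-sound and $P$ is $\Sigma_1$, then $T \vdash P(\gn{\varphi})$ implies $\mathbb{N} \models P(\gn{\varphi})$ and hence $T \vdash \varphi$.
So the second part gives clause 4.

\section{Proof of Theorem \ref{thm:unif}}\label{sec:proof}

Fix $m$ and $n$ as in the theorem.
Let $\alpha_0, \alpha_1, \ldots$ be a primitive recursive list of all formulas $\Box^n B \to \Box^m B$ with $B \in \MF$.

\subsection{A list of the theorems of $T$}

\begin{lem}\label{lem:Q}
There is a $\Sigma_1$ provability predicate $Q(x)$ of $T$ such that:
\begin{enumerate}
\item if $T$ is $\Sigma_1$-sound, then $T \vdash Q(\gn{\sigma}) \leftrightarrow \sigma$ for every $\Sigma_1$ sentence $\sigma$;
\item if $T$ is $\Sigma_1$-ill, then $T \vdash \forall x\, Q(x)$.
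\end{enumerate}
\end{lem}

\begin{proof}
If $T$ is $\Sigma_1$-sound, take a $\Sigma_1$ form of
\[
\bigl(\Sigma_1(x) \wedge \True(x)\bigr) \vee \bigl(\neg\Sigma_1(x) \wedge \Prov_T(x)\bigr).
\]
This is a provability predicate because the true $\Sigma_1$ sentences are exactly the $T$-provable ones, and it satisfies clause 1 by Fact~\ref{fact:truth}.
If $T$ is $\Sigma_1$-ill, take a $\Sigma_1$ form of $\Prov_T(x) \vee \sigma_0$, where $\sigma_0$ is a false $\Sigma_1$ sentence provable in $T$.
\end{proof}

Write $Q(x)$ as $\exists y\, q(x,y)$ with $q$ bounded.
Let $\varphi_s$ be $\varphi$ if $s$ codes a pair $\langle \varphi, y \rangle$ such that $\varphi$ is a formula and $q(\varphi,y)$ holds, and let $\varphi_s$ be $0=0$ otherwise.
Then $\varphi_0, \varphi_1, \ldots$ is a primitive recursive list of the theorems of $T$, and for every formula $\varphi$,
\begin{equation}\label{eq:list}
\PA \vdash Q(\gn{\varphi}) \leftrightarrow \exists s\, (\varphi_s = \gn{\varphi}).
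\end{equation}

\subsection{The construction}

For the moment, let $P(x)$ be any formula of the shape in Fact~\ref{fact:fix}.2.
Let $c_i$ be the G\"odel number of the term $\num{i}$, so that no $c_i$ is the number of a formula.
Let $f$ be the interpretation based on $P$ with $f(p_i) \equiv P(\num{c_i})$.
Give each atom a \emph{label} by putting $\ell(p_i) = c_i$ and letting $\ell(\Box B)$ be the G\"odel number of $f(B)$.
Then
\begin{equation}\label{eq:label}
f(D) \equiv P\bigl(\num{\ell(D)}\bigr) \quad \text{for every atom } D.
\end{equation}

A sentence $P(\num{a})$ begins with a quantifier and determines $a$.
So $A$ can be recovered from $f(A)$ by removing connectives and applications of $P$ from the outside in.
It follows that $f$ and $\ell$ are injective, that the range and the inverse of $f$ are primitive recursive, and that
\begin{equation}\label{eq:range}
\text{if a formula } \varphi \text{ is outside the range of } f, \text{ then so is } P(\gn{\varphi}).
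\end{equation}
These syntactic facts are provable in $\PA$.

\begin{defn}
For each number $s$, let $\Gamma_s$ be the finite set
\[
\{\alpha_t \mid t < s\} \ \cup\ \{\Box B \mid f(B) \equiv \varphi_t \text{ for some } t < s\}.
\]
We call $s$ \emph{critical} if $\varphi_s \equiv f(A)$ for some $A \in \MF$, and some truth assignment makes all of $\Gamma_s$ true and $A$ false.
\end{defn}

To decide whether $s$ is critical, it suffices to inspect the finitely many assignments that give the value $1$ to every atom not occurring in $\Gamma_s \cup \{A\}$.
For critical $s$, let $v_s$ be the first of these that makes $\Gamma_s$ true and $A$ false, and let $F_s$ be the finite set
\[
F_s = \{\ell(D) \mid D \text{ is an atom and } v_s(D) = 0\}.
\]

Criticality, $v_s$ and $F_s$ are primitive recursive in $s$ and the G\"odel number of $P$.
(For a number that does not code a formula of the required shape, declare that no $s$ is critical.)
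By Fact~\ref{fact:fix}.2, we may therefore choose the $\Sigma_1$ formula $P(x)$ so that $\PA$ proves
\begin{equation}\label{eq:P}
\begin{aligned}
P(x) \leftrightarrow \exists s\, \bigl[\, & (\text{no } t \leq s \text{ is critical} \ \wedge\ x = \varphi_s) \\
 & \vee\ (s \text{ is the least critical number} \ \wedge\ x \notin F_s) \,\bigr].
\end{aligned}
\end{equation}
From now on, $P$ is this formula and $f$ is the associated interpretation.

\subsection{The verification}

In the first claim, $\varphi$ and $A$ range over standard formulas, while criticality, $v_s$ and $F_s$ are computed in $M$.

\begin{cl}\label{cl:model}
Let $M$ be a model of $\PA$.
\begin{enumerate}
\item If $M$ has no critical number, then $M \models P(\gn{\varphi}) \leftrightarrow Q(\gn{\varphi})$ for all $\varphi$.
\item If $s$ is the least critical number of $M$, then
\begin{enumerate}
\item $M \models f(A)$ if and only if $v_s(A) = 1$, for all $A \in \MF$;
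\item $M \models P(\gn{\varphi})$ for all $\varphi$ outside the range of $f$.
\end{enumerate}
\end{enumerate}
\end{cl}

\begin{proof}
Clause 1 is immediate from (\ref{eq:list}) and (\ref{eq:P}).
For clause 2, reason in $M$.
Let $t<s$.
If the formula $\varphi_t$ is the label of an atom, that atom is some $\Box B$ with $f(B) \equiv \varphi_t$, so it lies in $\Gamma_s$ and is true under $v_s$.
Hence $\varphi_t \notin F_s$, and (\ref{eq:P}) reduces to
\[
P(x) \leftrightarrow x \notin F_s.
\]
By (\ref{eq:label}) and the injectivity of $\ell$, this gives (a) for atoms.
Then (a) holds for all $A$, since $f$ and $v_s$ respect $\bot$ and the connectives.
A formula outside the range of $f$ is not a label, which gives (b).
\end{proof}

\begin{cl}\label{cl:none}
No standard number is critical, and $P$ is a provability predicate of $T$.
\end{cl}

\begin{proof}
Suppose that $s$ is the least critical number of $\mathbb{N}$, with $\varphi_s \equiv f(A)$.
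As $T$ is consistent, it has a model $M$.
Primitive recursive computations on standard arguments are absolute, so $s$ is also the least critical number of $M$, and $v_s(A) = 0$ there.
By Claim~\ref{cl:model}.2(a), $\varphi_s$ is false in $M$.
But $\varphi_s$ is a theorem of $T$, a contradiction.

Now Claim~\ref{cl:model}.1, applied to $\mathbb{N}$, shows that $P$ and $Q$ are true of the same formulas.
Since $P$ is $\Sigma_1$, it is a provability predicate.
\end{proof}

\begin{cl}\label{cl:complete}
If $T \vdash f(A)$, then $\NA_{m,n} \vdash A$.
\end{cl}

\begin{proof}
We show by induction on $s$ that $\varphi_s \equiv f(A)$ implies $\NA_{m,n} \vdash A$.
Every member of $\Gamma_s$ is provable in $\NA_{m,n}$: the $\alpha_t$ are axioms, and the formulas $\Box B$ follow from the induction hypothesis by necessitation.
Since $s$ is not critical, $\bigwedge \Gamma_s \to A$ is a tautology.
Hence $\NA_{m,n} \vdash A$.
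\end{proof}

\begin{cl}\label{cl:sound}
For every formula $\varphi$, $T \vdash P^n(\gn{\varphi}) \to P^m(\gn{\varphi})$.
\end{cl}

\begin{proof}
We check the implication in an arbitrary model $M$ of $T$.

\paragraph{Case 1:} $M$ has a critical number.
Let $s$ be the least one.
It is nonstandard by Claim~\ref{cl:none}, so every standard $\alpha_t$ belongs to $\Gamma_s$ and is true under $v_s$.
If $\varphi \equiv f(B)$ for some $B$, the implication is $f(\Box^n B \to \Box^m B)$, which holds in $M$ by Claim~\ref{cl:model}.2(a).
Otherwise $P^{m-1}(\gn{\varphi})$ is outside the range of $f$ by (\ref{eq:range}), so $P^m(\gn{\varphi})$ holds in $M$ by Claim~\ref{cl:model}.2(b).

\paragraph{Case 2:} $M$ has no critical number.
Then $P$ and $Q$ agree in $M$ on standard formulas, and we apply Lemma~\ref{lem:Q}.
If $T$ is $\Sigma_1$-ill, $Q$ holds of $P^{m-1}(\gn{\varphi})$, so $P^m(\gn{\varphi})$ holds in $M$.
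If $T$ is $\Sigma_1$-sound, then $m,n \geq 1$.
For each $k \geq 1$ the sentence $P^k(\gn{\varphi})$ is $\Sigma_1$, so in $M$ we have
\[
P^{k+1}(\gn{\varphi}) \iff Q(\gn{P^k(\gn{\varphi})}) \iff P^k(\gn{\varphi}).
\]
Hence $P^n(\gn{\varphi})$ and $P^m(\gn{\varphi})$ are equivalent in $M$.
\end{proof}

Under any interpretation based on $P$, the axioms of $\NA_{m,n}$ become theorems of $T$, by propositional logic and Claim~\ref{cl:sound}.
Modus ponens preserves this property, and so does necessitation, by Claim~\ref{cl:none} and $\mathbf{D1}$.
Thus $\NA_{m,n} \subseteq \PL(P)$.
Together with Claim~\ref{cl:complete}, this proves Theorem~\ref{thm:unif}, and with it Theorem~\ref{thm:main}. \qed

\section{Discussion}\label{sec:disc}

The definition of $\Gamma_s$ is what makes modal theory unnecessary.
It refers to earlier theorems of $T$ instead of theorems of $\NA_{m,n}$, so we never have to decide modal provability.
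It contains only $s$ axioms, so we never have to extend a finite assignment to a model of the whole scheme.
This is also why the order of $m$ and $n$ plays no role.

For the same reason, the proof applies to several schemes at once.
Let $I$ be a nonempty recursively enumerable set of pairs $(m,n)$, each satisfying the hypothesis of Theorem~\ref{thm:unif}, and let the $\alpha_t$ list the instances of all the corresponding schemes.
Section~\ref{sec:proof} then shows that the extension of $\N$ by these schemes is the provability logic of a $\Sigma_1$ provability predicate of $T$.

Finally, Kogure \cite[Problem 3.6]{Kog} asks whether, for $\Sigma_1$-sound $T$ and $m \geq 1$, the logic $\NA_{m,0}$ is the provability logic of a $\Sigma_2$ predicate.
When $T = \PA$, the hypothesis of Proposition~\ref{prop:neg}.2 is part of the definition of a provability predicate.
So for this theory the answer is negative, for predicates of any complexity.

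\end{document}
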